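\documentclass[reqno, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\prox}{prox}

\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\sk}[2]{\langle #1, #2\rangle}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}

\setlist[enumerate]{label=(\arabic*)}

\title{Asymptotic solution of the Bezdek--Schneider covering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Bezdek and Schneider asked whether the inradii $r_1, \dots, r_n$ of convex sets covering a spherical cap of radius $r$ must add up to at least $r$. We prove this inequality up to a second order error, for every radius and in every dimension $d$: we always have $r \le \sum r_i + 10 d \sum r_i^2$. As a consequence, the smallest possible value of the largest inradius in a covering by $n$ convex sets is $r/n + O(d/n^2)$. We also give a version for partial coverings.
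\end{abstract}

\maketitle

\section{Introduction}

The following problem was raised by Bezdek and Schneider \cite{BS} in 2010:
\begin{Question}[Bezdek--Schneider] \label{question}
    Suppose that a cap of radius $r$ on the unit sphere $\Sd \subseteq \R^{d+1}$ is covered by finitely many convex sets. Is the sum of their inradii at least $r$?
\end{Question}
Throughout, $d \ge 2$, and distances on $\Sd$ are geodesic. A \emph{convex set} is the intersection of $\Sd$ with a closed convex cone other than $\R^{d+1}$. Its \emph{inradius} is the largest radius of a closed cap contained in it.

The Euclidean counterpart, which contains Bang's plank theorem \cite{Bang} for balls, is due to Kadets \cite{Kadets}:
\begin{Thm}[Kadets]
    If a Euclidean ball of radius $r$ is covered by finitely many convex bodies, then the sum of their inradii is at least $r$.
\end{Thm}

On the sphere, Bezdek and Schneider answered Question~\ref{question} affirmatively for $r \ge \pi/2$ by comparing volumes. Akopyan and Karasev \cite{AK} reproved this result and showed that the hyperbolic analogue of Kadets' theorem is false.

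For $r < \pi/2$, a sharp bound is known for coverings by zones. A \emph{zone of half-width $\rho \in [0, \pi/2]$} is a set of the form $\{x \in \Sd : |\sk{x}{u}| \le \sin \rho\}$ with $u \in \Sd$. Jiang and Polyanskii \cite{JP} proved the zone conjecture of L.~Fejes T\'oth (for other proofs and extensions, see \cite{OM, Zhao, Polyanskii, GKP}), which yields the following:
\begin{Thm}[Jiang--Polyanskii] \label{zone_thm}
    If a cap of radius $r \le \pi/2$ is covered by finitely many zones, then the sum of their half-widths is at least $r$.
\end{Thm}
\noindent For general convex sets, this loses a constant factor, however small the sets are. A small equilateral triangle of inradius $\rho$ needs a zone of half-width about $3\rho/2$, and for regular simplices the factor tends to infinity with $d$.

We show that no constant factor has to be lost:
\begin{Thm} \label{covering}
    If a cap of radius $r \le \pi/2$ in $\Sd$ is covered by convex sets of inradii $r_1, \dots, r_n$, then
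    \[r \le \sum_{i=1}^n r_i + 10 d \sum_{i=1}^n r_i^2.\]
\end{Thm}
In particular, $\sum r_i \ge r/(1 + 10 d \max r_i)$, so the answer to Question~\ref{question} is asymptotically positive as the inradii tend to zero. No assumption is made on the shapes or the diameters of the sets. We have not been able to remove the quadratic term, so the exact form of the question is not settled here.

Theorem~\ref{covering} determines, to first order, how small the inradii of $n$ covering sets can be:
\begin{Cor}
    Let $\rho_n$ be the infimum of those $\rho$ for which a cap of radius $r \le \pi/2$ in $\Sd$ can be covered by $n$ convex sets of inradius at most $\rho$. Then
    \[\frac rn - \frac{10 d r^2}{n^2} \le \rho_n \le \frac rn.\]
\end{Cor}
\noindent Indeed, the cap lies in a lune of angle $2r$, which splits into $n$ lunes of inradius $r/n$. This gives the upper bound, and the lower bound then follows from $r \le n \rho_n + 10 d n \rho_n^2$.

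Our approach is to measure a subset of the sphere by the convexity needed to keep the minimum points of a function out of it. By a \emph{great circle} we mean a unit speed geodesic $\gamma : \R \to \Sd$.

\begin{Def}
    A continuous function $\varphi : \Sd \to \R$ is \emph{$\lambda$-concave} if $t \mapsto \varphi(\gamma(t)) - \lambda t^2/2$ is concave on $\R$ for every great circle $\gamma$.
\end{Def}

\begin{Def}
    Let $0 < \lambda < 1$. A set $A \subseteq \Sd$ is \emph{$\lambda$-avoidable} if there is an even $\lambda$-concave function $\varphi$ such that for every $(1 - \lambda)$-concave function $g$, no minimum point of $\varphi + g$ lies in $A$. We put
    \[\sigma(A) = \inf \{\lambda \in (0, 1) : \text{$A$ is $\lambda$-avoidable}\},\]
    with $\sigma(A) = 1$ if there is no such $\lambda$.
\end{Def}

The set function $\sigma$ has the following elementary properties:
\begin{Prop} \label{basic}
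    The function $\sigma$ is monotone and finitely subadditive, $\sigma(\Sd) = 1$, and $\sigma(A \cup (-A)) = \sigma(A)$ for every $A \subseteq \Sd$.
\end{Prop}

Most of the work goes into computing $\sigma$ for convex sets:
\begin{Thm} \label{main}
    If $C \subseteq \Sd$ is a convex set of inradius $\rho$, then
    \[\rho \le \frac{\pi}{2}\, \sigma(C) \le \rho + 10 d \rho^2.\]
\end{Thm}

Theorem~\ref{covering} follows at once. If the cap $B$ is covered by $C_1, \dots, C_n$, then $\sigma(B) \le \sum \sigma(C_i)$ by Proposition~\ref{basic}, and we apply the lower bound of Theorem~\ref{main} to $B$ and the upper bound to each $C_i$.

A recent covering theorem of G\'asp\'ar \cite{Gaspar} implies that sets of small volume also have small $\sigma$. This extends Theorem~\ref{covering} to partial coverings:
\begin{Thm} \label{partial}
    For every $d$, there is a constant $c_d$ with the following property. If $B \subseteq \Sd$ is a cap of radius $r \le \pi/2$ and $C_1, \dots, C_n$ are convex sets of inradii $r_1, \dots, r_n$, then
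    \[r \le \sum_{i=1}^n r_i + 10 d \sum_{i=1}^n r_i^2 + c_d \vol\Bigl(B \setminus \bigcup_{i=1}^n C_i\Bigr)^{1/d}.\]
\end{Thm}
\noindent Partial coverings of Euclidean balls by planks were treated by Bakaev and Polyanskii \cite{BP}.

Several ingredients of the proofs have earlier sources. Finding an uncovered point by optimizing, and then changing one choice at a time, is Bang's method \cite{Bang}. Its extension to the contact directions of an inscribed ball is the idea behind Kadets' theorem \cite{Kadets}; see also \cite{Balitskiy, Ambrus}. Passing from a cap to the whole sphere by adding an equatorial zone is the usual way of deriving Theorem~\ref{zone_thm}. The function $\sigma$ is a spherical relative of the outer measure introduced in \cite{GStrip}.

The equatorial zone leaves two antipodal caps uncovered, which is why we have to work with even functions. A general convex set has no central symmetry, and the main point of the proof is to construct an even function for it at almost no extra cost.

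\section*{Use of artificial intelligence}

The proofs and the text of this paper were produced by an AI model (Claude).

\section{Proof of Theorem \ref{main}}

We will repeatedly use three simple facts. The sum of a $\lambda$-concave and a $\mu$-concave function is $(\lambda + \mu)$-concave. A continuous pointwise minimum of $\lambda$-concave functions is $\lambda$-concave. Finally, if $u$ is a unit vector and $\gamma$ is a great circle, then $z(t) = \sk{\gamma(t)}{u}$ satisfies
\begin{equation} \label{coordinate}
    z'' = -z, \qquad (z')^2 \le 1 - z^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{basic}]
    Monotonicity is clear. Suppose that $A_i$ is $\lambda_i$-avoidable, with the function $\varphi_i$, for $i = 1, 2$, and that $\lambda = \lambda_1 + \lambda_2 < 1$. If $g$ is $(1 - \lambda)$-concave, then $\varphi_2 + g$ is $(1 - \lambda_1)$-concave, so $\varphi_1 + \varphi_2 + g$ has no minimum point in $A_1$. In the same way, it has none in $A_2$. Hence $A_1 \cup A_2$ is $\lambda$-avoidable. As $\sigma \le 1$, this proves subadditivity.

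    Every continuous function on $\Sd$ has a minimum point, so $\sigma(\Sd) = 1$. The last claim holds because $\varphi$ is even and the class of $(1 - \lambda)$-concave functions is invariant under $x \mapsto -x$.
\end{proof}

The next lemma plays the role of the sign change in Bang's argument. Gradients are taken on the sphere.

\begin{Lemma} \label{flip}
    Let $g$ be $(1 - \lambda)$-concave, and let $x$ be a minimum point of $\varphi + g$. Let $\varphi_0, \varphi_1 \ge \varphi$ be $\lambda$-concave functions that are differentiable at $x$, and assume that $\varphi_0(x) = \varphi(x)$. Then
    \[\varphi_1(x) - \varphi(x) \ge \frac12 |\nabla \varphi_1(x) - \nabla \varphi_0(x)|^2.\]
\end{Lemma}
\begin{proof}
    Let $\gamma$ be a great circle with $\gamma(0) = x$ and $\gamma'(0) = w$. There is a number $b$ such that
    \[g(\gamma(t)) \le g(x) + bt + (1 - \lambda) \frac{t^2}2\]
    for every $t \in \R$. The function $\varphi_0 + g$ is also minimal at $x$, and letting $t \to 0$ from both sides shows that $b = -\sk{\nabla \varphi_0(x)}{w}$. Therefore,
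    \begin{align*}
        \varphi(x) + g(x) &\le \varphi_1(\gamma(t)) + g(\gamma(t)) \\
        &\le \varphi_1(x) + g(x) + t \sk{\nabla \varphi_1(x) - \nabla \varphi_0(x)}{w} + \frac{t^2}{2}.
    \end{align*}
    It remains to choose $t$ and $w$ so that $tw = \nabla \varphi_0(x) - \nabla \varphi_1(x)$.
\end{proof}

Let $D(z) = \frac12 (\arccos z)^2$, so that $D(\sk{x}{u})$ is half the squared distance between $x$ and $u$. Differentiating $D(\cos t) = t^2/2$ gives
\[D'(\cos t) = -\frac{t}{\sin t}, \qquad (1 - z^2) D''(z) - z D'(z) = 1.\]
Thus $D$ is convex, and it is smooth on $(-1, 1]$. By \eqref{coordinate}, along a great circle we have
\begin{equation} \label{distance}
    (D \circ z)'' = D''(z) (z')^2 - z D'(z) \le 1
\end{equation}
as long as $z > -1$. If the great circle passes through $-u$, then $D \circ z$ has a concave corner there. We have recovered the standard fact that $x \mapsto D(\sk{x}{u})$ is $1$-concave.

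\begin{Prop} \label{zone}
    If $Z$ is a zone of half-width $\rho$, then $\sigma(Z) \le 2\rho/\pi$.
\end{Prop}
\begin{proof}
    We may assume that $\rho < \pi/2$. Write $Z = \{x : |\sk{x}{u}| \le \sin \rho\}$, and let $2\rho/\pi < \lambda < 1$. Set
    \[\varphi_0(y) = \lambda D(\sk{y}{u}), \qquad \varphi_1(y) = \lambda D(-\sk{y}{u}), \qquad \varphi = \min(\varphi_0, \varphi_1).\]
    Then $\varphi$ is even and $\lambda$-concave.

    Suppose that $x \in Z$ minimizes $\varphi + g$ for some $(1 - \lambda)$-concave $g$. Replacing $u$ by $-u$ if necessary, we have $\sk{x}{u} = \sin \alpha$ with $0 \le \alpha \le \rho$. The distances of $x$ from $u$ and $-u$ are $\pi/2 - \alpha$ and $\pi/2 + \alpha$, so
    \[\varphi_0(x) = \varphi(x), \qquad \varphi_1(x) - \varphi(x) = \lambda \pi \alpha, \qquad |\nabla \varphi_1(x) - \nabla \varphi_0(x)| = \lambda \pi.\]
    Lemma~\ref{flip} gives $\alpha \ge \lambda \pi/2 > \rho$, a contradiction.
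\end{proof}

This already yields the lower bound in Theorem~\ref{main}.

\begin{Prop} \label{lower}
    If $B$ is a cap of radius $\rho \le \pi/2$, then $\sigma(B) \ge 2\rho/\pi$.
\end{Prop}
\begin{proof}
    The sphere is covered by $B \cup (-B)$ and a zone of half-width $\pi/2 - \rho$. By Propositions~\ref{basic} and~\ref{zone}, we get $1 \le \sigma(B) + 1 - 2\rho/\pi$.
\end{proof}

For the upper bound, we need the usual description of the contact points of an inscribed cap.

\begin{Lemma} \label{contact}
    Let $C$ be a convex set of inradius $\rho \in (0, \pi/2)$, and let $\tau = \tan \rho$. There are a point $o \in \Sd$, unit vectors $u_1, \dots, u_k \in o^\perp$ with $2 \le k \le d + 1$, and positive numbers $p_1, \dots, p_k$ such that $\sum p_j = 1$, $\sum p_j u_j = 0$, and the following holds. For every $x \in C$, the numbers $a = \sk{x}{o}$ and $z_j = \sk{x}{u_j}$ satisfy
    \begin{equation} \label{inside}
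        a \ge 0, \qquad -\frac{1 - p_j}{p_j}\, \tau a \le z_j \le \tau a, \qquad z_j \le \sin \rho.
    \end{equation}
\end{Lemma}
\begin{proof}
    Let $V$ be the compact set of unit vectors $v$ such that $\sk{x}{v} \le 0$ for every $x \in C$. The set $C$ is the intersection of the corresponding hemispheres. Hence the center $o$ of a largest inscribed cap minimizes $y \mapsto \max_{v \in V} \sk{y}{v}$ on $\Sd$, and the minimum is $-\sin \rho$.

    Each $v \in V$ with $\sk{o}{v} = -\sin \rho$ has the form $v = u \cos \rho - o \sin \rho$ with a unit vector $u \in o^\perp$. The origin lies in the convex hull of these vectors $u$. Otherwise, some $w \in o^\perp$ would have a negative inner product with all of them, and moving $o$ slightly in the direction $w$ would decrease the maximum. Carath\'eodory's theorem in $o^\perp$ now provides the $u_j$ and the $p_j$.

    For $x \in C$, the inequalities $\sk{x}{v} \le 0$ give $z_j \le \tau a$. Since $\sum p_j z_j = 0$, it follows that $a \ge 0$ and
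    \[-p_j z_j = \sum_{i \ne j} p_i z_i \le (1 - p_j) \tau a.\]
    Finally, $z_j \le \tau a$ and $a^2 + z_j^2 \le 1$ imply $z_j \le \sin \rho$.
\end{proof}

Near $C$, we would like to use a function that behaves like a negative multiple of $\max_j \sk{y}{u_j}$. To make it even, we multiply $\sk{y}{u_j}$ by a parameter $s \in [-1, 1]$, and tie $s$ to $\sk{y}{o}$ by a quadratic penalty. The penalty has to be strong when $C$ extends far in the direction $-u_j$, and we pay for this by using a smaller slope for that index. By \eqref{inside}, such indices have small weight $p_j$, so the total loss is small.

\begin{Prop} \label{upper}
    In the setting of Lemma~\ref{contact}, assume that $\rho < \pi/4$, and let $c = \cos \rho/(\pi/2 - \rho)$. Then
    \begin{equation} \label{bound}
        \sigma(C) \le \frac{\tau \left(c + \frac{9}{16} k \tau\right)}{(1 - \tau^2)(1 - \sin \rho) \cos \rho}.
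    \end{equation}
\end{Prop}
\begin{proof}
    Let $\lambda < 1$ be larger than the right-hand side of \eqref{bound}; if there is no such $\lambda$, there is nothing to prove. By Proposition~\ref{zone}, we have $\sigma(\Sd \cap o^\perp) = 0$. It is therefore enough to show that $\{x \in C : \sk{x}{o} > 0\}$ is $\lambda$-avoidable.

    Define $E : [-1, 1] \to \R$ by
    \[E(z) = \begin{cases}
        -z & \text{if $z \le \sin \rho$,} \\
        -\sin \rho + c \bigl(D(z) - D(\sin \rho)\bigr) & \text{if $z \ge \sin \rho$.}
    \end{cases}\]
    Since $c D'(\sin \rho) = -1$, the function $E$ is convex and continuously differentiable, and $E(z) \ge -z$ everywhere.

    For any unit vector $u$, the function $y \mapsto E(\sk{y}{u})$ is $c$-concave. Indeed, along a great circle it is $C^1$ and piecewise smooth. Where $z > \sin \rho$, its second derivative is at most $c$ by \eqref{distance}. Elsewhere, the second derivative is $z \le \sin \rho$, and $\sin \rho \le c$ because $\pi/2 - \rho \le \cot \rho$.

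    Next, for $|s| \le 1$, the function $y \mapsto \frac12 (\sk{y}{o} - s)^2$ is $\frac98$-concave. Indeed, writing $z(t) = \sk{\gamma(t)}{o}$ and using \eqref{coordinate}, its second derivative is
    \[(z')^2 - (z - s) z \le 1 - 2z^2 + |z| \le \frac98.\]

    Now set
    \[\kappa_j = \frac{\tau}{2 p_j}, \qquad \theta_j = \frac{\lambda}{c + \frac98 \kappa_j}, \qquad \Theta = \biggl(\sum_{j=1}^k \frac{p_j}{\theta_j}\biggr)^{-1} = \frac{\lambda}{c + \frac{9}{16} k \tau}.\]
    By the choice of $\lambda$,
    \begin{equation} \label{choice}
        \Theta (1 - \tau^2)(1 - \sin \rho) \cos \rho > \tau.
    \end{equation}
    For $1 \le j \le k$ and $s \in [-1, 1]$, let
    \[\varphi_{j, s}(y) = \theta_j \Bigl(|s|\, E\bigl(\sgn(s) \sk{y}{u_j}\bigr) + \frac{\kappa_j}{2} \bigl(\sk{y}{o} - s\bigr)^2\Bigr),\]
    and let $\varphi = \min_{j, s} \varphi_{j, s}$. Each $\varphi_{j, s}$ is differentiable and $\lambda$-concave, and $\varphi_{j, s}(y)$ is jointly continuous in $s$ and $y$. Hence the minimum is attained, and $\varphi$ is $\lambda$-concave. It is also even, since $\varphi_{j, -s}(-y) = \varphi_{j, s}(y)$.

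    Suppose that $g$ is $(1 - \lambda)$-concave and that $\varphi + g$ has a minimum point $x \in C$ with $a = \sk{x}{o} > 0$. Write $z_j = \sk{x}{u_j}$. Choose $i$ and $s$ such that $\varphi_{i, s}(x) = \varphi(x)$, and let $v = \nabla \varphi_{i, s}(x)$.

    We first compare $\varphi_{i, s}$ with the functions $\varphi_{j, a}$. Since $z_j \le \sin \rho$, we have
    \[\varphi_{j, a}(x) = -\theta_j a z_j, \qquad v_j := \nabla \varphi_{j, a}(x) = -\theta_j a (u_j - z_j x).\]
    The weights $w_j = \Theta p_j/\theta_j$ add up to $1$, and $\sum p_j u_j = 0$ implies that
    \[\sum_j w_j \varphi_{j, a}(x) = 0, \qquad \sum_j w_j v_j = 0.\]
    Apply Lemma~\ref{flip} with $\varphi_0 = \varphi_{i, s}$ and $\varphi_1 = \varphi_{j, a}$, and average over $j$ with these weights. We obtain
    \[-\varphi(x) \ge \frac12 |v|^2 + \frac12 \sum_j w_j |v_j|^2 \ge \frac12 |v|^2 + \frac12 \Bigl(\sum_j w_j |v_j|\Bigr)^2.\]
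    Averaging the inequalities $(1 + z_j)(\sin \rho - z_j) \ge 0$ with the weights $p_j$ gives $\sum p_j z_j^2 \le \sin \rho$. Consequently,
    \[\sum_j w_j |v_j| = \Theta a \sum_j p_j \sqrt{1 - z_j^2} \ge \Theta a (1 - \sin \rho) > 0.\]
    By the inequality of arithmetic and geometric means, we conclude that
    \begin{equation} \label{gain}
        \varphi(x) < 0 \qquad \text{and} \qquad -\varphi(x) \ge |v|\, \Theta a (1 - \sin \rho).
    \end{equation}

    It remains to estimate $\varphi(x)$ and $|v|$ directly. From $E(z) \ge -z$, we get
    \[0 > \frac{\varphi(x)}{\theta_i} \ge -s z_i + \frac{\kappa_i}{2} (a - s)^2,\]
    so $s z_i > 0$. If both $s$ and $z_i$ were negative, then $|z_i| \le 2 \kappa_i a$ by \eqref{inside}, and the right-hand side would be at least
    \[-2 \kappa_i a |s| + \frac{\kappa_i}{2} (a + |s|)^2 \ge 0.\]
    Therefore $s > 0$ and $0 < z_i \le \tau a$. In particular,
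    \begin{equation} \label{value}
        -\varphi(x) \le \theta_i s \tau a.
    \end{equation}

    The number $s$ minimizes $t \mapsto \varphi_{i, t}(x) = \theta_i \bigl(-t z_i + \frac{\kappa_i}{2}(a - t)^2\bigr)$ on $[0, 1]$, so $s = \min(1, a + z_i/\kappa_i)$. Thus $s \ge a$ and $\kappa_i (s - a) \le z_i$.

    The vector $-v$ is the orthogonal projection of $\theta_i (s u_i + \kappa_i (s - a) o)$ onto $x^\perp$. The unit vector $(a u_i - z_i o)/\sqrt{a^2 + z_i^2}$ lies in $x^\perp$, and taking the inner product with it gives
    \begin{equation} \label{gradient}
        |v| \ge \theta_i \frac{s a - \kappa_i (s - a) z_i}{\sqrt{a^2 + z_i^2}} \ge \theta_i \frac{s a - \tau^2 a^2}{a/\cos \rho} \ge \theta_i s (1 - \tau^2) \cos \rho.
    \end{equation}
    Substituting \eqref{value} and \eqref{gradient} into \eqref{gain} and dividing by $\theta_i s a$, we arrive at
    \[\tau \ge \Theta (1 - \tau^2)(1 - \sin \rho) \cos \rho,\]
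    which contradicts \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
    The lower bound follows from Proposition~\ref{lower} and the monotonicity of $\sigma$. The upper bound is trivial if $\rho = \pi/2$. If $\rho = 0$, then $C$ lies in a zone of half-width $0$, and Proposition~\ref{zone} applies. In the remaining cases, we use the notation of Lemma~\ref{contact} and prove that
    \begin{equation} \label{facets}
        \frac{\pi}{2}\, \sigma(C) \le \rho + 10 (k - 1) \rho^2.
    \end{equation}
    This suffices, since $k - 1 \le d$.

    Assume first that $\rho \ge 1/10$. Some $j$ has $p_j \ge 1/k$, and for this index, \eqref{inside} gives $|z_j| \le (k - 1) \tau a$ on $C$. Hence $C$ lies in a zone of half-width
    \[\arctan((k - 1) \tau) \le (k - 1) \rho \le 10 (k - 1) \rho^2,\]
    and \eqref{facets} follows from Proposition~\ref{zone}.

    For $\rho < 1/10$, we have the elementary estimates
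    \[\tau \le \rho (1 + 0.04 \rho), \qquad \frac{\pi}{2} c \le \frac{1}{1 - 2\rho/\pi} \le 1 + 0.7 \rho, \qquad \frac{\pi}{2} \cdot \frac{9}{16} \tau \le 0.9 \rho,\]
    and
    \[(1 - \tau^2)(1 - \sin \rho) \cos \rho \ge 1 - \tau^2 - \rho - \frac{\rho^2}{2} \ge 1 - 1.16 \rho.\]
    As $(1 + 0.04 \rho)/(1 - 1.16 \rho) \le 1 + 1.4 \rho$, Proposition~\ref{upper} yields
    \[\frac{\pi}{2}\, \sigma(C) \le \rho (1 + 1.4 \rho) \bigl(1 + (0.7 + 0.9 k) \rho\bigr) \le \rho + (2.2 + 1.03 k) \rho^2.\]
    Since $k \ge 2$, this implies \eqref{facets}.
\end{proof}

\begin{Rem}
    The dimension enters only through the number $k$ of contact directions. If $C$ is the intersection of $m$ hemispheres, then in Lemma~\ref{contact} we may take $V$ to be the set of their outer normals, so $k \le m$. For coverings by such sets, Theorem~\ref{covering} holds in every dimension with $m - 1$ in place of $d$. Moreover, by Proposition~\ref{zone}, no quadratic term is needed for a set $C_i$ that lies in a zone of half-width $r_i$.
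\end{Rem}

\section{Sets of small volume and the proof of Theorem \ref{partial}}

We recall a notion from \cite{GStrip}. Let $f(z) = \max_j (\sk{v_j}{z} + b_j)$ be the maximum of finitely many affine functions on $\R^d$ with distinct gradients $v_j$. Let $\prox_f(z)$ be the minimizer of $y \mapsto f(y) + |y - z|^2/2$. The \emph{generalized strip} $S(f)$ consists of those $z$ for which $f$ is not differentiable at $\prox_f(z)$. The next statement is the combination of \cite[Proposition 3.1]{Gaspar} and \cite[Lemma 3.15]{GStrip}; here $\omega_d$ denotes the volume of the unit ball of $\R^d$.

\begin{Thm}[G\'asp\'ar] \label{gaspar}
    Let $K \subseteq \R^d$ be compact, and let $\theta > (\vol(K)/\omega_d)^{1/d}$. Then $K \subseteq S(f)$ for some $f$ as above with $|v_j| \le \theta$ for every $j$.
\end{Thm}

\begin{Prop} \label{volume}
    There is a constant $c_d'$ such that $\sigma(A) \le c_d' \vol(A)^{1/d}$ for every compact set $A \subseteq \Sd$.
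\end{Prop}
\begin{proof}
    The sphere is covered by finitely many caps of the form $\{x : \sk{x}{o} \ge 0.9\}$, and their number depends only on $d$. By subadditivity, we may assume that $A$ lies in one of them. Let $P$ be the orthogonal projection onto $o^\perp$, which we identify with $\R^d$. Then $\vol(P(A)) \le \vol(A)$. We will show that $\sigma(A) \le 5\theta$ whenever $\theta > (\vol(A)/\omega_d)^{1/d}$, and we may assume that $5\theta < 1$.

    Apply Theorem~\ref{gaspar} to $K = P(A)$, and put
    \[\ell_j(z) = \sk{v_j}{z} + b_j - \frac{|v_j|^2}{2}, \qquad L = \max_j \ell_j.\]
    We claim that for every $z \in K$ and every $i$, there is a $j \ne i$ such that
    \begin{equation} \label{strip}
        \ell_i(z) - \ell_j(z) \le \frac12 |v_i - v_j|^2.
    \end{equation}
    Otherwise, expanding the square shows that $\sk{v_i}{z - v_i} + b_i > \sk{v_j}{z - v_i} + b_j$ for all $j \ne i$. Then $f$ is affine with gradient $v_i$ near $z - v_i$, so $\prox_f(z) = z - v_i$ and $z \notin S(f)$. This proves the claim.

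    Let $\psi_j(y) = -2 \ell_j(Py) - 3 \theta \sk{y}{o}$, and define
    \[\varphi(y) = \min_j \min \bigl(\psi_j(y), \psi_j(-y)\bigr).\]
    By \eqref{coordinate}, each $\psi_j$ is $5\theta$-concave, so $\varphi$ is even and $5\theta$-concave.

    Suppose that $x \in A$ minimizes $\varphi + g$ for some $(1 - 5\theta)$-concave $g$. Write $z = Px$ and $a = \sk{x}{o}$. Since $2 |L(z) - L(-z)| \le 4\theta < 6 \theta a$, we have $\varphi(x) = \psi_i(x)$ for some $i$. The projection of a vector $w \in o^\perp$ onto $x^\perp$ has length at least $a |w|$. Hence Lemma~\ref{flip} gives
    \[2 \bigl(\ell_i(z) - \ell_j(z)\bigr) \ge 2 a^2 |v_i - v_j|^2\]
    for every $j$. As $a^2 > 1/2$ and the vectors $v_j$ are distinct, this contradicts \eqref{strip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
    Let $A$ be the closure of $B \setminus \bigcup C_i$. Boundaries of convex sets have volume zero, so $\vol(A) = \vol(B \setminus \bigcup C_i)$. By Proposition~\ref{basic},
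    \[\sigma(B) \le \sum_{i=1}^n \sigma(C_i) + \sigma(A).\]
    Theorem~\ref{main} and Proposition~\ref{volume} now give the statement with $c_d = \pi c_d'/2$.
\end{proof}

\end{document}
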